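\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rp}{\widehat{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dimH}{\dim_{\mathrm{H}}}
\newcommand{\COV}{\mathtt{COV}}
\newcommand{\MMC}{\mathtt{MaxMinCOV}}
\newcommand{\WIN}{\mathtt{WIN}}

\title{\bf Bandits in metric spaces:\\ optimal regret from ``infinitely often'' to ``always''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Lipschitz bandit problem the arms are the points of a metric space, and nearby arms have similar expected payoffs. Kleinberg, Slivkins and Upfal determined, for every compact metric space, the regret exponent that a fixed problem instance can force at infinitely many times. Their theorem does not say which times these are, or how frequent they can be.

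We answer these questions for every compact metric space. We characterize the sets of times at which regret can be forced to be large, separately for each location of the optimal arm. In particular, for each $\lambda\in[1,\infty]$ we define an isometry invariant which gives the exponent that can be forced, almost surely, in every sufficiently late time window $[T,T^\lambda]$. The case $\lambda=\infty$ recovers the earlier theorem, and $\lambda=1$ gives the optimal lower bound that holds at all large times. On the cube $[0,1]^D$ the latter has exponent $(D+1)^2/(D^2+6D+1)$, which is strictly below the classical $(D+1)/(D+2)$.
\end{abstract}

\noindent{\bf Keywords:} multi-armed bandits, regret, metric spaces, individual lower bounds, fractal dimension

\section{Introduction}

A multi-armed bandit (MAB) algorithm repeatedly picks one of several alternatives, called arms, and observes a random payoff from that arm only. With infinitely many arms, learning is possible only if the payoffs of different arms are related. In the \emph{Lipschitz MAB problem} the relation is given by a known metric space $(X,\dist)$ of arms. Playing $x\in X$ yields an independent payoff in $[0,1]$ with unknown expectation $\mu(x)$, where
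\[ |\mu(x)-\mu(y)|\le \dist(x,y)\qquad\text{for all } x,y\in X. \]
Throughout, $X$ is compact. Let $\mu^*=\max\mu$ and $\Delta(x)=\mu^*-\mu(x)$. An algorithm that plays $x_1,x_2,\ldots$ has \emph{pathwise regret} $\Rp(t)=\sum_{s\le t}\Delta(x_s)$ and \emph{expected regret} $R(t)=\E[\Rp(t)]$. We write
\[ \gamma(d)=\frac{d+1}{d+2},\qquad \gamma(\infty)=1. \]

\subsection{Prior work}

The problem goes back to \citet{Agrawal95} and \citet{Kleinberg04}, who studied an interval of arms. General metric spaces were treated by \citet*{KSU}. Write $\COV$ for the covering (upper box-counting) dimension. They introduced the \emph{max-min-covering dimension}
\[ \MMC(X)=\sup_{\emptyset\neq Y\subset X}\ \inf\{\COV(U):\ U \text{ is a non-empty relatively open subset of } Y\}, \]
and their main result is as follows.

\begin{theorem}[\citealp{KSU}]\label{thm:KSU}
Let $d=\MMC(X)$. For $\gamma>\gamma(d)$, some algorithm has $R(t)=O(t^\gamma)$ on every instance, with an instance-dependent constant. For $d>0$ and $\gamma<\gamma(d)$, no algorithm does.
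\end{theorem}

\subsection{Present scope}

The lower bound in Theorem~\ref{thm:KSU} provides one instance that is hard at infinitely many times. These times may be extremely sparse. A minimax lower bound applies at every time, but it uses a different instance for each. Neither says whether a single instance can stay hard. We ask:

\begin{description}
\item[(Q1)] \emph{Frequency.} For a given metric space, what regret can one instance force at \emph{all} large times? How does the answer change if gaps between the hard times are allowed?
\item[(Q2)] \emph{Per-arm optimality.} Given an arm $x$, which sets of times can be hard for an instance in which $x$ is optimal?
\end{description}

To state (Q1) precisely, call a set of times \emph{$\lambda$-recurrent} if it meets the window $[T,T^\lambda]$ for all sufficiently large $T$. Here $\lambda\in[1,\infty]$, and the window is $[T,\infty)$ when $\lambda=\infty$. So ``$\infty$-recurrent'' means ``infinitely often'', and ``$1$-recurrent'' means ``at all large times''.

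\subsection{Our contributions}

Logarithms are to base $2$, and a \emph{measure} is a Borel probability measure on $X$. For a measure $\nu$ and an arm $x$, let
\[ n_x(u)=-\log \nu\big(B(x,2^{-u})\big), \]
where $B(x,r)$ is the open ball. One can think of $n_x(u)$ as the number of bits that $\nu$ needs to locate $x$ to within $2^{-u}$.

An instance stays hard by spending these bits. A bump of height $2^{-a}$, hidden in one of $K$ places, causes regret about $\min(t2^{-a},K2^a)$. If $\log K=(d+1)b-a$, this is at least $t^{\gamma(d)}$ exactly when $\frac{\log t}{d+2}\in[a,b]$. Each bump must sit on top of the previous one, so the bits spent on successive bumps add up.

\begin{definition}\label{def:schedule}
Let $d>0$. A \emph{$d$-schedule} for $(\nu,x)$ is a sequence of intervals $[a_k,b_k]$ with $0<a_1\le b_1\le a_2\le b_2\le\cdots$, which is either finite or has $a_k\to\infty$, such that
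\begin{equation}\label{eq:budget}
\sum_{j\le k}\big((d+1)b_j-a_j\big)\le n_x(a_k)\qquad\text{for every }k.
\end{equation}
It \emph{covers} time $t$ if $\frac{\log t}{d+2}$ lies in one of its intervals. It \emph{has stretch $\lambda$} if it is infinite and $a_{k+1}\le\lambda b_k$ for all $k$. With $\sup\emptyset=0$, the \emph{window dimension} of $X$ is
\[ \WIN_\lambda(X)=\inf_\nu\ \sup_{x\in X}\ \sup\{d>0:\ (\nu,x)\text{ has a $d$-schedule of stretch }\lambda\}. \]
\end{definition}

\xhdr{Per-metric optimality.}
Our main result answers (Q1). By default an algorithm does not know the time horizon. A \emph{horizon-aware} algorithm knows it up to a factor of two; see Section~\ref{sec:prelims}.

\begin{theorem}\label{thm:main}
Fix a compact metric space $X$ and $\lambda\in[1,\infty]$, and let $d^*=\WIN_\lambda(X)$.
\begin{itemize}
\item[(a)] Let $\gamma>\gamma(d^*)$. There is an algorithm such that on every instance, almost surely, the set $\{t:\Rp(t)\ge t^\gamma\}$ is not $\lambda$-recurrent. There is also a horizon-aware algorithm such that on every instance the set $\{t:R(t)\ge t^\gamma\}$ is not $\lambda$-recurrent.
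\item[(b)] Let $\gamma<\gamma(d^*)$, and assume that $d^*$ or the Hausdorff dimension $\dimH X$ is positive. Then every algorithm, even a horizon-aware one, has an instance on which the first set is almost surely $\lambda$-recurrent and the second set is $\lambda$-recurrent.
\end{itemize}
\end{theorem}

The window dimension can often be computed. Let $f_\lambda(\infty)=\infty$ and
\[ f_\lambda(D)=\max_{0\le z\le1}\Big[Dz\big(1-\tfrac z\lambda\big)-(1-z)\Big]
=\begin{cases} D\,(1-\frac1\lambda)&\text{if }\lambda\ge\frac{2D}{D+1},\\[1mm]
\frac{\lambda(D+1)^2}{4D}-1&\text{otherwise.}\end{cases} \]

\begin{theorem}\label{thm:dim}
For every compact metric space $X$:
\begin{itemize}
\item[(a)] $\WIN_\infty(X)=\MMC(X)$;
\item[(b)] $f_\lambda(\dimH X)\le\WIN_\lambda(X)\le f_\lambda(\MMC(X))$ for all $\lambda$;
\item[(c)] $\WIN_1(X)>0$ if and only if $\dimH X>1$.
\end{itemize}
\end{theorem}

The bounds in (b) coincide for cubes; see Table~\ref{tab:cube}. For example, on $[0,1]$ a single algorithm has $\Rp(t)\le t^{1/2+\epsilon}$ infinitely often on \emph{every} instance, although the optimal exponent in Theorem~\ref{thm:KSU} is $2/3$. By (c), an exponent above $1/2$ can be forced almost surely at all large times if and only if $\dimH X>1$.

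\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|ccc}
Regret is large \ldots & exponent on $[0,1]^D$ & $D=1$ & $D=2$ & $D=3$\\ \hline
infinitely often (Theorem~\ref{thm:KSU}) & $(D+1)/(D+2)$ & $2/3$ & $3/4$ & $4/5$\\
in every late window $[T,T^2]$ & $(D+2)/(D+4)$ & $3/5$ & $2/3$ & $5/7$\\
at all large times & $(D+1)^2/(D^2+6D+1)$ & $1/2$ & $9/17$ & $4/7$
\end{tabular}
\caption{Optimal exponents for cubes, in the sense of Theorem~\ref{thm:main}.}\label{tab:cube}
\end{table}

\xhdr{Per-arm optimality.}
Theorem~\ref{thm:main} is derived from our answer to (Q2), which is a correspondence between algorithms and measures. Every measure gives an algorithm that fails only along its schedules. Conversely, every algorithm can be made to fail along each schedule of some measure.

\begin{theorem}\label{thm:arm}
Fix a compact metric space $X$.
\begin{itemize}
\item[(a)] For every measure $\nu$, $d>0$ and $\gamma'>\gamma(d)$ there is a horizon-aware algorithm with the following property. For every instance and every optimal arm $x$, some $d$-schedule for $(\nu,x)$ covers all sufficiently large $t$ with $R(t)\ge t^{\gamma'}$.
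\item[(b)] For every algorithm, horizon-aware or not, there is a measure $\nu$ with the following property. For every arm $x$, $d>0$, $\gamma'<\gamma(d)$ and every $d$-schedule for $(\nu,x)$, there is an instance in which $x$ is optimal and, almost surely, $\Rp(t)\ge t^{\gamma'}$ at all sufficiently large covered times.
\end{itemize}
\end{theorem}

\xhdr{Expected regret with an unknown horizon.}
Theorem~\ref{thm:main} is tight for pathwise regret, and for expected regret with a known horizon. One might conjecture that the same threshold holds in the remaining case. We show that this is true in a wide range and false in general. Let $d_\lambda(X)$ be the infimum of all $d>0$ for which there is an algorithm, not horizon-aware, such that $\{t:R(t)\ge t^{\gamma(d)}\}$ is not $\lambda$-recurrent on any instance.

\begin{theorem}\label{thm:exp}
\begin{itemize}
\item[(a)] We have $\WIN_\lambda(X)\le d_\lambda(X)\le\WIN_\lambda(X)+1$. The first inequality is an equality if $\lambda=\infty$, and also if $\lambda\ge2$ and $\dimH X=\MMC(X)$.
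\item[(b)] The first inequality is strict for $X=[0,1]$ and $\lambda=1$. On this space, every algorithm has an instance with $R(t)\ge t^{0.501}$ for all large $t$, and some algorithm has $R(t)<t^{0.52}$ for arbitrarily large $t$ on every instance.
\end{itemize}
\end{theorem}

Together with Theorem~\ref{thm:dim}(a), the case $\lambda=\infty$ is exactly Theorem~\ref{thm:KSU}. Our proofs do not use that theorem, and they need no transfinite decomposition of the space.

\subsection{Discussion}

\xhdr{Limitations.}
For finite $\lambda$, the algorithms in Theorem~\ref{thm:main}(a) promise nothing outside their good windows. We treat algorithms as measurable decision rules and make no claims about running time. All results concern exponents and ignore factors of $t^{o(1)}$.

\xhdr{Map of the paper.}
Sections~\ref{sec:related} and~\ref{sec:prelims} contain related work and preliminaries. Sections~\ref{sec:alg} and~\ref{sec:LB} prove the two parts of Theorem~\ref{thm:arm}. Section~\ref{sec:dim} proves Theorem~\ref{thm:dim}, Section~\ref{sec:pmo} proves Theorem~\ref{thm:main}, and Section~\ref{sec:exp} proves Theorem~\ref{thm:exp}.

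\section{Related work}\label{sec:related}

\xhdr{Lower bounds.}
The closest work is \citet{KSU}. The use of nested bumps comes from there and from \citet{Kleinberg04}, and the underlying change-of-measure argument comes from \citet{ACFS02}. The minimax regret on cubes is known up to constant factors \citep{BSY11}. Instance-dependent upper bounds appear in \citet{KSU} and \citet{BMSS11}, and were recently sharpened by \citet{PP26}. The latter paper, following \citet{SJ22}, also gives instance-dependent lower bounds. These are restricted to algorithms that attain the worst-case rate on all instances, whereas ours apply to all algorithms. In statistical learning, lower bounds for a fixed distribution are likewise usually stated for infinitely many sample sizes \citep{AL98,BHMST23}. We are not aware of an earlier answer to (Q1), even for cubes.

\xhdr{Algorithmic techniques.}
Our algorithm is assembled from three known ideas. These are playing on a random sample of arms \citep{Berry97,WAM08}, eliminating arms in stages on finer and finer nets \citep[e.g.,][]{FHW22}, and combining several bandit algorithms \citep{ALNS17}. For the last we use an optimistic index, as in \citet{CDP20}. Fixing a polynomial exploration budget in advance also appears in \citet{Hadiji19}.

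\xhdr{Metric spaces and dimensionality notions.}
Describing fractal dimensions through the local behavior of measures is classical \citep{Tricot82,Cutler95}, and Lemma~\ref{lem:classical} is of this kind. The view of $n_x(u)$ as a description length parallels the point-to-set principle of \citet{LL18}. The contrast between ``infinitely often'' and ``always'' resembles the one between asymptotic and uniform Diophantine approximation \citep{BL16}. Our random bumps are related to the padded partitions of \citet{CKR05} and \citet{MN07}.

\section{Preliminaries}\label{sec:prelims}

\xhdr{Algorithms.}
Times $t\ge1$ may be real, with $\Rp(t)=\Rp(\lfloor t\rfloor)$. A \emph{horizon-aware algorithm} is a sequence $(\A_I)_{I\ge0}$ of algorithms, run separately on the same instance. Its regret at time $t$ is that of $\A_{\lceil\log t\rceil}$. An ordinary algorithm corresponds to a constant sequence with a single run. Our lower bounds hold for any coupling of the runs, and they use 0-1 payoffs.

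\xhdr{Schedules.}
For $\beta\in[0,1]$, define the \emph{price} of an interval $[a,b]$ as
\[ c(a,b)=db+\beta(b-a). \]
A \emph{$(d,\beta)$-schedule} is defined as in Definition~\ref{def:schedule}, with summands $c(a_j,b_j)$ in~\eqref{eq:budget}. Thus a $d$-schedule is a $(d,1)$-schedule. Deleting intervals from a schedule leaves a schedule. The set of covered times is $\lambda$-recurrent if and only if some tail of the schedule has stretch $\lambda$.

\xhdr{Change of measure.}
Besides the Chernoff and Azuma--Hoeffding bounds, we use the following fact. It follows from Pinsker's inequality and the chain rule for KL-divergence \citep[Chapters 14--15]{LS20}, since each play in $U$ contributes at most $\frac92h^2$ to the divergence.

\begin{fact}\label{fact:KL}
Let $\mu,\mu':X\to[\frac13,\frac23]$ agree outside $U$ and differ by at most $h$. Run an algorithm with 0-1 payoffs until a bounded stopping time, and let $N$ be its number of plays in $U$. The laws of the history under $\mu$ and $\mu'$ have total variation distance at most $\frac32h\sqrt{\E_\mu[N]}$.
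\end{fact}

\section{From a measure to an algorithm}\label{sec:alg}

This section proves the following result, whose first case is Theorem~\ref{thm:arm}(a).

\begin{theorem}\label{thm:alg}
Fix a measure $\nu$, $d>0$, $\gamma=\gamma(d)$ and $\gamma'>\gamma$. For $\beta=1$ there is a horizon-aware algorithm, and for $\beta=1-\gamma$ there is an ordinary algorithm, with the following property. For every instance and optimal arm $x$, some $(d,\beta)$-schedule for $(\nu,x)$ covers all sufficiently large $t$ with $R(t)\ge t^{\gamma'}$.
\end{theorem}

The idea is to sample just enough arms from $\nu$ to include a good one, and then to eliminate the others. This is expensive only if the measure of the near-optimal set drops sharply between two scales. The drops add up, and their sum is limited by $n_x$.

\xhdr{Scales.}
Let $\kappa=d+1$, and fix $q>1$ with $q^3\gamma<\gamma'$. Choose $1\le u_0<u_1<\cdots$ such that each $(d+2)u_j$ is an integer, $u_{j+1}\ge u_j+5$, and $\sqrt q\le u_{j+1}/u_j\le q$. This is possible if $u_0$ is large. Let $r_j=2^{-u_j}$, so that $r_{j+1}\le r_j/32$. Time $t$ has \emph{level} $i$ if
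\[ u_{i+1}<\tfrac{\log t}{d+2}\le u_{i+2}. \]
The times $t$ and $2^{\lceil\log t\rceil}$ have the same level, and $i=O(\log\log t)$. Since $1-q^{-2}\le\kappa(q^2-1)$,
\begin{equation}\label{eq:level}
\kappa u_{i+2}\le q\gamma\log t\qquad\text{and}\qquad(\kappa+1-q^{-2})\,u_{i+2}\le q^3\gamma\log t.
\end{equation}

\xhdr{Candidates.}
We describe $\A_I$ when the horizon $T=2^I$ has level $i\ge2$; for smaller horizons it is arbitrary. A \emph{candidate} is a tuple of integers $(p,m_0,\ldots,m_p,M)$ with $2\le p\le i$ and all other entries in $[0,u_i^3]$. There are $2^{O((\log\log T)^2)}=T^{o(1)}$ candidates. Each one defines a bandit algorithm, which draws $2^M\lceil3\ln T\rceil$ independent arms from $\nu$ and keeps the set $Y_0$ of those that lie in
\begin{equation}\label{eq:filter}
F_p=\{y\in X:\ \nu(B(y,r_l+r_p))\ge2^{-m_l}\text{ for all }l\le p\}.
\end{equation}
If $Y_0$ is empty, it plays arbitrarily. Otherwise it performs the following stages $j=0,\ldots,p$.
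\begin{enumerate}
\item Choose a maximal $Z_j\subset Y_j$ with pairwise distances at least $4r_j$. Represent each arm of $Y_j$ by a nearest arm of $Z_j$.
\item Play each arm of $Z_j$ exactly $\lceil2r_j^{-2}\ln T\rceil$ times, and compute its average payoff.
\item Let $Y_{j+1}$ consist of the arms of $Y_j$ whose representative has an average within $6r_j$ of the largest average.
\end{enumerate}
Afterwards it keeps playing one arm of $Y_{p+1}$.

\xhdr{Selection rule.}
In each round, $\A_I$ advances one candidate by one step. Let $Q=T^{q^2\gamma}\log^4T$. A candidate that has made $n$ steps with total payoff $S$ has \emph{index} $(S+2Q)/n$, which is $\infty$ for $n=0$. A candidate with the largest index is selected.

\subsection{Analysis for a single horizon}

Fix an instance and an optimal arm $x$. If $n_x(u)=\infty$ for some $u>0$, the intervals $[u+k,u+k+1]$ form a schedule that covers all large times. So assume that $n_x$ is finite. From now on let $m_j=\lceil n_x(u_j)\rceil$, define $F_j$ by~\eqref{eq:filter} with these values, and put
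\[ A_j=F_j\cap\{y:\Delta(y)\le r_j\},\qquad \phi_j=-\log\nu(A_j). \]
The sets $A_j$ decrease, and $B(x,r_j)\subset A_j$ by the triangle inequality. Hence $\phi_j$ is non-decreasing and $0\le\phi_j\le m_j$.

\begin{lemma}\label{lem:single}
Let $T=2^I$ be sufficiently large, with level $i$. Suppose that $2\le p\le i$, $m_p\le u_i^3$, and
\begin{equation}\label{eq:cheap}
\min(m_j,\phi_p)-\phi_{j-2}\le q(\kappa u_{i+2}-u_j)\qquad\text{for }2\le j\le p.
\end{equation}
Then the expected regret of $\A_I$ in $T$ rounds is at most $17r_pT+T^{q^3\gamma}$.
\end{lemma}

\begin{proof}
Generate a separate $T$-round run of each candidate in advance, and reveal it as the candidate is selected. Consider the candidate $(p,m_0,\ldots,m_p,\lceil\phi_p\rceil)$. By Chernoff and Hoeffding bounds, the following hold with probability $1-O(i/T)$:
\begin{itemize}
\item its sample meets $A_p$;
\item for $2\le j\le p$, at most $4\lceil3\ln T\rceil\,2^{\phi_p-\phi_{j-2}}$ sampled arms lie in $A_{j-2}$;
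\item each average that it computes in a stage $j$ is within $r_j$ of its expectation.
\end{itemize}
Since $Q\ge T^\gamma$ and $\gamma>\frac12$, the Azuma--Hoeffding inequality gives one more property with the same probability: for every candidate and every $n\le T$, the total payoff in its first $n$ steps is within $Q$ of the sum of the expected payoffs of the arms played. Assume all these events.

Let $y^*$ be a best arm in $Y_0$, so that $\Delta(y^*)\le r_p$. In stage $j$, the representative of $y^*$ has average at least $\mu(y^*)-5r_j$, and no average exceeds $\mu(y^*)+r_j$. So $y^*$ is never eliminated. Each $y\in Y_{j+1}$ therefore has $\mu(y)\ge\mu(y^*)-16r_j$, and hence $\Delta(y)\le17r_j$.

Let $2\le j\le p$ and $y\in Z_j$. We claim that $B(y,2r_j)\subset A_{j-2}$. Indeed, an arm $z$ in this ball has $\Delta(z)\le17r_{j-1}+2r_j\le r_{j-2}$. Moreover $B(z,r_l+r_{j-2})\supset B(y,r_l+r_p)$ for every $l$, so $y\in F_p$ implies $z\in F_{j-2}$.

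The balls $B(y,2r_j)$, $y\in Z_j$, are disjoint, and each has measure at least $2^{-m_j}$ because $y\in F_p$. Thus $|Z_j|\le2^{m_j-\phi_{j-2}}$. Also, $Z_j$ consists of sampled arms in $A_{j-2}$. Together,
\[ |Z_j|\le O(\log T)\cdot2^{\min(m_j,\phi_p)-\phi_{j-2}}. \]
We have $2u_j-u_{j-1}\le(2-\frac1q)u_j\le qu_j$. By~\eqref{eq:cheap} and~\eqref{eq:level}, the regret in stage $j$ is at most
\[ |Z_j|\cdot O(\log T)\,2^{2u_j-u_{j-1}}\le O(\log^2T)\,2^{q\kappa u_{i+2}}\le O(\log^2T)\,T^{q^2\gamma}. \]
Stages $0$ and $1$ take $O(\log T)$ rounds by compactness. So this candidate has regret at most $Q+17r_pn$ after any $n\le T$ steps, and its index never falls below $\mu^*-17r_p$.

Consequently, every candidate has index at least $\mu^*-17r_p$ when it is last selected. If it made $n$ steps before that, its total regret is at most $17r_pn+3Q+1$. Summing over the $T^{o(1)}$ candidates, and adding $O(i)$ for the failure event, proves the lemma.
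\end{proof}

\subsection{Covering the hard levels by a schedule}

Call a level $i\ge2$ \emph{easy} if $m_i\le u_i^2$ and
\begin{equation}\label{eq:easy}
\min(m_j,\phi_i)-\phi_{j-2}\le q\,c(u_j,u_{i+2})\qquad\text{for }2\le j\le i,
\end{equation}
and \emph{hard} otherwise.

\begin{lemma}\label{lem:cover}
Some $(d,\beta)$-schedule for $(\nu,x)$ covers all sufficiently large times of hard level.
\end{lemma}

\begin{proof}
We may assume that there are infinitely many hard levels. A hard level $i$ has \emph{type I} if $m_i>u_i^2$, and then we set $j(i)=i$. Otherwise it has \emph{type II}, and we let $j(i)$ be an index that violates~\eqref{eq:easy}. For type II we have $m_{j(i)}>du_{i+2}$. Since every $m_j$ is finite, $j(i)\to\infty$ as $i\to\infty$.

Let the \emph{parent} of $i$ be the largest hard level that is at most $j(i)-2$, if there is one. This defines an infinite forest with finitely many roots, in which every node has finitely many children. By K\"onig's lemma it has an infinite branch $i_1<i_2<\cdots$. Put
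\[ j_k=j(i_k),\qquad [a_k,b_k]=[u_{j_k},\,u_{i_k+2}],\qquad c_k=c(a_k,b_k). \]
Since $i_{k-1}\le j_k-2$, we have $b_{k-1}\le a_k$. A hard level $i\in(i_{k-1},i_k]$ satisfies $i\ge j_k-1$, so $[a_k,b_k]$ covers all times of level $i$.

It remains to bound $c_1+\cdots+c_k$. Suppose some of $i_1,\ldots,i_k$ have type II, and let $i_s$ be the last of them. Each earlier $i_l$ of type II satisfies $qc_l<\phi_{i_l}-\phi_{j_l-2}$. The intervals $[j_l-2,i_l]$ have disjoint interiors and end no later than $j_s-2$, so these increments sum to at most $\phi_{j_s-2}$. Also $qc_s<m_{j_s}-\phi_{j_s-2}$. Hence the type II terms sum to at most $m_{j_k}/q$.

If $i_s$ is instead the last level of type I among $i_1,\ldots,i_k$, then $u_{i_s}^2<m_{j_s}\le m_{j_k}$. The scales grow geometrically, so the type I terms sum to $O(u_{i_s})=O(\sqrt{m_{j_k}})$. Altogether,
\[ c_1+\cdots+c_k\le m_{j_k}/q+O(\sqrt{m_{j_k}}). \]
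The left side tends to infinity, and therefore so does $m_{j_k}$. For large $k$ the right side is thus at most $m_{j_k}-1\le n_x(a_k)$. Deleting finitely many initial intervals gives a schedule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:cover}, it suffices to show that $R(t)<t^{\gamma'}$ for large $t$ of easy level $i$.

For $\beta=1$ use the sequence $(\A_I)$, and let $T=2^{\lceil\log t\rceil}$. Condition~\eqref{eq:easy} is~\eqref{eq:cheap} with $p=i$, and $\log(r_iT)\le(\kappa+1-q^{-2})u_{i+2}$. Lemma~\ref{lem:single} and~\eqref{eq:level} give $R(t)=O(t^{q^3\gamma})$.

For $\beta=1-\gamma$, run a fresh copy of $\A_I$ in rounds $(2^{I-1},2^I]$ for each $I$. Consider a copy with $I\le\lceil\log t\rceil$. If $I\le\kappa u_{i+2}+u_2$, it lasts only $O(t^{q\gamma})$ rounds. Otherwise, let $i'\le i$ be the level of $2^I$, and put
\[ v=(\kappa+1)u_{i'+2}-\kappa u_{i+2}\ \in\ [u_2,\,u_{i'+2}]. \]
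Let $p\le i'$ be the largest index with $u_p\le v$, so that $u_p\ge v/q^2$. Since $u_{i'+2}\ge u_{i+2}/2$, for large $t$ we have $p\ge2$ and $m_p\le u_i^2\le u_{i'}^3$. For this $\beta$, the price satisfies $c(a,b)+a=\gamma(\kappa b+a)$. Hence for $j\le p$,
\[ c(u_j,u_{i+2})+u_j\le\gamma(\kappa u_{i+2}+v)=\kappa u_{i'+2}. \]
As $\phi_p\le\phi_i$, condition~\eqref{eq:easy} implies~\eqref{eq:cheap} at level $i'$. Finally, by~\eqref{eq:level},
\[ \log(r_p2^I)\le\kappa u_{i+2}+(1-q^{-2})v\le q^3\gamma\log t. \]
By Lemma~\ref{lem:single}, each of the $O(\log t)$ copies has expected regret $O(t^{q^3\gamma})$.
\end{proof}

\section{From an algorithm to a measure}\label{sec:LB}

We derive Theorem~\ref{thm:arm}(b) from the following lemma. It says that bumps of height about $2^{-\alpha_k}$ can be hidden around $x$, each among about $2^{L_k}$ alternatives.

\begin{lemma}\label{lem:LB}
For every horizon-aware algorithm there is a measure $\nu$ with the following property. Let $x\in X$, $q>1$, and let $(\alpha_k,L_k)_{k\ge1}$ be positive numbers such that $\inf_kL_k/\alpha_k>0$ and
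\[ \alpha_{k+1}\ge q\alpha_k,\qquad L_1+\cdots+L_k\le n_x(\alpha_k)\qquad\text{for all }k. \]
Then for every $\eta\in(0,\frac14)$ there is an instance with optimal arm $x$ on which, almost surely, for all large $k$ and all $t$ with $\lceil\log t\rceil\le L_k^2$,
\[ \Rp(t)\ge2^{-(1+2\eta)\alpha_k}\,\min\big(t,\ 2^{2\alpha_k+(1-2\eta)L_k}\big). \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:arm}(b)]
A finite schedule requires nothing, so consider an infinite one. Fix $q>1$. Among the intervals whose left endpoints lie in the same block $(q^{i-1},q^i]$, keep only the last one, say $[a,b]$. Associate with it $\alpha=q^i$ and $L=(d+1)b-a\ge db\ge d\alpha/q$. These pairs satisfy the hypotheses of Lemma~\ref{lem:LB}.

A time $t$ covered by the original schedule has $\alpha/q\le\frac{\log t}{d+2}\le b$ for one of the kept intervals. In particular $\log t=O(L)$. The logarithms of the two terms in the lemma are
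\begin{align*}
\log t-(1+2\eta)\alpha&\ge\Big(1-\tfrac{(1+2\eta)q}{d+2}\Big)\log t,\\
(1-2\eta)(\alpha+L)&\ge(1-2\eta)(d+1)b\ge(1-2\eta)\,\gamma(d)\log t.
\end{align*}
Both are at least $\gamma'\log t$ if $q-1$ and $\eta$ are small.
\end{proof}

The rest of this section proves Lemma~\ref{lem:LB}. The measure $\nu$ will record where the algorithm plays on certain random instances, so that a ball of small measure is rarely visited. These instances are themselves built from samples of $\nu$, so we obtain $\nu$ as a fixed point.

\subsection{Random instances and the fixed point}

Let $\pi$ be a measure, let $s,\ell,m\ge0$ be integers, and put $\rho=2^{-s}$. Draw $2^m$ independent points from $\pi$. Independently color each of them red with probability $2^{-\ell}$, and blue otherwise. The resulting \emph{mask} $\psi:X\to[0,1]$ is the truncation to $[0,1]$ of
\[ y\mapsto\frac{\min(2\rho,\dist(y,\text{blue points}))-\dist(y,\text{red points})}{\rho}, \]
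where $\dist(y,\emptyset)=\infty$. It is $(2/\rho)$-Lipschitz. Given masks $\psi_1,\ldots,\psi_k$ with parameters $(s_j,\ell_j,m_j)$, define
\[ \mu_k=\tfrac13+\sum_{j=1}^kh_j\min(\psi_1,\ldots,\psi_j),\qquad h_j=2^{-s_j-j-2}. \]
This function takes values in $[\frac13,\frac23]$. If the $s_j$ increase, then the $j$-th summand is $2^{-j-1}$-Lipschitz, and so $\mu_k$ is $1$-Lipschitz.

For a continuous $\mu:X\to[0,1]$, let $P_\mu^{I,\tau}(U)$ be the expected fraction of the first $2^\tau$ plays of $\A_I$ that fall in $U$, under 0-1 payoffs with means $\mu$. A \emph{type} is a tuple $\theta=(k,I,\tau,(s_j,\ell_j,m_j)_{j\le k})$ of non-negative integers. Its weight $W(\theta)$ is the product of $w(z)=\frac1{(z+1)(z+2)}$ over its $3k+3$ entries. The weights sum to $1$. Fix a measure $\pi_0$ of full support, and let
\[ \Phi(\pi)=\tfrac12\pi_0+\tfrac12\sum_\theta W(\theta)\ \E\big[P_{\mu_k}^{I,\tau}\big], \]
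where the masks are drawn independently from $\pi$ with the parameters in $\theta$.

\begin{claim}\label{cl:fixed}
There is a measure $\nu$ with $\Phi(\nu)=\nu$.
\end{claim}

\begin{proof}
By coupling the payoffs, $P_\mu^{I,\tau}$ and $P_{\mu'}^{I,\tau}$ have total variation distance at most $2^\tau\|\mu-\mu'\|_\infty$. For a fixed type and fixed colors, $\mu_k$ depends continuously, in the supremum norm, on the finitely many sampled points. So for continuous $g$, the integral $\int g\,dP_{\mu_k}^{I,\tau}$ is a continuous function of these points. Taking finite products of measures is weakly continuous, and the series converges uniformly. Hence $\Phi$ is weakly continuous. The measures on $X$ form a weakly compact convex set, so the Schauder--Tychonoff theorem applies.
\end{proof}

Fix this $\nu$. It has full support, so $n_x$ is finite for every $x$.

\begin{claim}\label{cl:mask}
Fix $x\in X$, and draw a mask $\psi$ from $\nu$ with parameters $s,\ell$ and $m=\lfloor n_x(s-1)\rfloor$. There is an event $E$ with
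\[ -\log\Pr[E]\le\ell+n_x(s)-n_x(s-1)+3, \]
such that $\psi(x)=1$ on $E$, and $\Pr[\psi(y)>0\mid E]\le2^{-\ell}$ for every $y\notin B(x,3\rho)$.
\end{claim}

\begin{proof}
Let $E$ be the event that exactly one sampled point lies in $B(x,2\rho)$, and that this point is red and lies in $B(x,\rho)$. Then $\psi(x)=1$ on $E$. With $N=2^m$ and $p=\nu(B(x,2\rho))$ we have $\frac12<Np\le1$, and so
\[ \Pr[E]=2^{-\ell}N\,\nu(B(x,\rho))\,(1-p)^{N-1}\ge\frac{2^{-\ell}}{2e}\cdot\frac{\nu(B(x,\rho))}{p}. \]
Now let $y\notin B(x,3\rho)$, and condition on $E$ and on the positions of the points. Fix a sampled point nearest to $y$. If $\psi(y)>0$, this point is red and lies in $B(y,2\rho)$. A point of $B(y,2\rho)$ is not the one singled out by $E$, so it is red with conditional probability $2^{-\ell}$.
\end{proof}

\subsection{Regret analysis}

Fix $x$, $q$, $(\alpha_k,L_k)$ and $\eta$ as in Lemma~\ref{lem:LB}, and write $N_k=n_x(\alpha_k)$. Decreasing $\eta$ strengthens the conclusion, so assume $1+\eta\le q$. After deleting initial terms, we may also assume $\sum_k2/(\eta\alpha_k)\le\eta/2$; in particular $\eta\alpha_k\ge16$.

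\xhdr{Parameters.}
There are at least $\eta\alpha_k/2$ integers $s$ in $[\alpha_k+2,(1+\eta)\alpha_k]$. Their increments $n_x(s)-n_x(s-1)$ sum to at most $N_{k+1}$. So one of them, $s_k$, satisfies
\[ n_x(s_k)-n_x(s_k-1)\le\frac{2N_{k+1}}{\eta\alpha_k}. \]
The $s_k$ increase. Put $\rho_k=2^{-s_k}$, $m_k=\lfloor n_x(s_k-1)\rfloor$ and $\ell_k=\lfloor(1-\eta)L_k\rfloor$. Let $E_k$ be the event from Claim~\ref{cl:mask} for these parameters. Then
\begin{equation}\label{eq:cost}
\sum_{j<k}-\log\Pr[E_j]\le(1-\eta)N_k-\ell_k+\tfrac\eta2N_k+3k.
\end{equation}
Draw the masks independently, with $\psi_k$ conditioned on $E_k$, and write $\E^*$ for the corresponding expectation. Let $\mu=\lim_k\mu_k$ and $U_k=\{y:\psi_k(y)>0\}$. The function $\mu$ is $1$-Lipschitz. All masks equal $1$ at $x$, so $x$ is optimal and $\Delta\ge h_k$ outside $U_k$. The difference $\mu-\mu_{k-1}$ vanishes outside $U_k$ and is at most $2^{-\alpha_k}$.

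\begin{claim}\label{cl:rare}
For all large $k$ and all $I,\tau\le L_k^2$, we have $\E^*\big[P_{\mu_{k-1}}^{I,\tau}(U_k)\big]\le2^{1-\ell_k}$.
\end{claim}

\begin{proof}
Let $\theta=(k-1,I,\tau,(s_j,\ell_j,m_j)_{j<k})$. Its entries are $O(N_k^2)$, and $k=O(\log\alpha_k)=O(\log N_k)$. So $-\log W(\theta)=O(\log^2N_k)$. Let $B=B(x,3\rho_k)\subset B(x,2^{-\alpha_k})$. Since $\nu=\Phi(\nu)$,
\[ 2^{-N_k}\ge\nu(B)\ge\tfrac12W(\theta)\cdot\prod_{j<k}\Pr[E_j]\cdot\E^*\big[P_{\mu_{k-1}}^{I,\tau}(B)\big]. \]
By~\eqref{eq:cost}, the last expectation is at most $2^{-\ell_k-\eta N_k/2+O(\log^2N_k)}$, which is at most $2^{-\ell_k}$ for large $k$. The set $U_k\setminus B$ contributes at most another $2^{-\ell_k}$ by Claim~\ref{cl:mask}, because $\psi_k$ is independent of $\mu_{k-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:LB}]
Let $\tau_k=\lceil2\alpha_k+(1-2\eta)L_k\rceil$, which is at most $L_k^2$ for large $k$. For $I\le L_k^2$, let $G_{k,I}$ be the event that for some integer $0\le\tau\le\tau_k$, more than a quarter of the first $2^\tau$ plays of $\A_I$ lie in $U_k$.

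Under $\mu_{k-1}$, the probability of $G_{k,I}$ averaged over the masks is at most $(\tau_k+1)2^{3-\ell_k}$, by Claim~\ref{cl:rare} and Markov's inequality. By Fact~\ref{fact:KL} and Jensen's inequality, replacing $\mu_{k-1}$ with $\mu$ increases this average by at most
\[ \tfrac32\,2^{-\alpha_k}\sqrt{2^{\tau_k+1-\ell_k}}=O(2^{-\eta L_k/2}). \]
These bounds are summable over all $k$ and $I\le L_k^2$. So we can fix masks for which $\sum_{k,I}\Pr_\mu[G_{k,I}]<\infty$. By the Borel--Cantelli lemma, almost surely only finitely many of these events occur.

Suppose $G_{k,I}$ does not occur. Rounding up to a power of two shows that for every integer $n\le2^{\tau_k}$, at most half of the first $n$ plays of $\A_I$ lie in $U_k$. So its regret at any time $t\ge1$ is at least $\frac14h_k\min(t,2^{\tau_k})$. Finally, $\frac14h_k=2^{-s_k-k-4}\ge2^{-(1+2\eta)\alpha_k}$ for large $k$.
\end{proof}

\section{The window dimension}\label{sec:dim}

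We start with three facts of a standard kind \citep[cf.][]{Cutler95}, and include their proofs.

\begin{lemma}\label{lem:classical}
\begin{itemize}
\item[(i)] If $0<h<\dimH X$, then for every $\nu$ some $x$ has $n_x(u)\ge hu$ for all large $u$.
\item[(ii)] If $h>\dimH X$, then for some $\nu$ every $x$ has $\liminf_un_x(u)/u\le h$.
\item[(iii)] $\MMC(X)=\inf_\nu\sup_x\limsup_un_x(u)/u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Otherwise, every point is the center of arbitrarily small balls with $\nu(B(x,r))>r^h$. The $5r$-covering lemma gives disjoint such balls, with radii $r_i$ as small as we like, whose five-fold enlargements cover $X$. Since $\sum_ir_i^h\le1$, we get $\dimH X\le h$.

(ii) For each $k\ge1$, cover $X$ by balls $B(y_{ki},r_{ki})$ with $\sum_ir_{ki}^h\le2^{-k}$. Take any $\nu$ that gives each $y_{ki}$ mass at least $r_{ki}^h$.

(iii) Suppose $\limsup_un_x(u)/u<d$ for all $x$. Then $X$ is the union of the sets
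\[ X_j=\{x:\nu(B(x,r))\ge r^d\text{ for all }r\le1/j\}. \]
Counting disjoint balls gives $\COV(\overline{X_j})=\COV(X_j)\le d$. For a non-empty $Y\subset X$, Baire's theorem gives a non-empty relatively open subset of $\overline Y$ inside some $\overline{X_j}$. This subset meets $Y$, so $\MMC(X)\le d$.

Conversely, let $d>\MMC(X)$. Call a set \emph{small} if it is a countable union of sets with $\COV<d$. The union $V$ of all small open sets is small, because $X$ has a countable base. If $X\setminus V$ were non-empty, some open set $V'$ would meet it in a non-empty set with $\COV<d$. Then $V'$ would be small, a contradiction. So $X=\bigcup_jX_j$ with $\COV(X_j)<d$. Let $\nu$ be the mixture, with weights $w(i)w(j)$, of the uniform measures on $2^{-i}$-nets of the sets $X_j$. For $x\in X_j$ and large $i$ we have $\nu(B(x,2^{-i}))\ge w(i)w(j)2^{-di}$. Hence $\limsup_un_x(u)/u\le d$.
\end{proof}

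\begin{lemma}\label{lem:linear}
Suppose $n_x(u)\le Du$ for all large $u$, and $(\nu,x)$ has a $(d,\beta)$-schedule of stretch $\lambda<\infty$. Then for some $z\in(0,1]$,
\[ d+\beta(1-z)\le Dz(1-z/\lambda). \]
\end{lemma}

\begin{proof}
Let $g(z)=d+\beta(1-z)$ and $z_k=a_k/b_k$, so that the $k$-th interval has price $g(z_k)b_k$. Let $\sigma_ka_k$ be the total price of the first $k-1$ intervals. For large $k$, the budget constraint and the stretch give, respectively,
\[ \sigma_k+g(z_k)/z_k\le D\qquad\text{and}\qquad\sigma_kz_k+g(z_k)\le\lambda\sigma_{k+1}. \]
Let $\sigma=\limsup_k\sigma_k$. Pass to a subsequence with $\sigma_k\to\sigma$ and $z_k\to z\ge d/D$. Then
\[ g(z)\le(D-\sigma)z\qquad\text{and}\qquad g(z)\le\sigma(\lambda-z). \]
Add these inequalities with weights $1-z/\lambda$ and $z/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
(a) An infinite $(d,\beta)$-schedule has $n_x(a_k)\ge da_k$, so $\limsup_un_x(u)/u\ge d$. Conversely, if this upper limit exceeds $d$, then a suitable sparse sequence $a_k=b_k$ is an infinite $d$-schedule. Now use Lemma~\ref{lem:classical}(iii).

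(b) For $\lambda=\infty$ this follows from (a) and Lemma~\ref{lem:classical}(i),(iii). Let $\lambda<\infty$. The upper bound follows from Lemmas~\ref{lem:classical}(iii) and~\ref{lem:linear}, because $f_\lambda$ is continuous.

For the lower bound, let $0<h<\dimH X$ and suppose $d=f_\lambda(h)>0$. The maximizer $z$ in the definition of $f_\lambda(h)$ satisfies $0<z<\lambda$. Given $\nu$, take $x$ from Lemma~\ref{lem:classical}(i). Start from a large $a_1$, and set $b_k=a_k/z$ and $a_{k+1}=\lambda b_k$. The prices form a geometric sequence, and the first $k$ of them sum to at most
\[ \frac{(d+1-z)\,a_k/z}{1-z/\lambda}=ha_k\le n_x(a_k). \]
So $\WIN_\lambda(X)\ge f_\lambda(h)$. Let $h\to\dimH X$.

(c) For $D>1$ we have $f_1(D)=(D-1)^2/(4D)>0$, so (b) gives one direction. For the other, a $d$-schedule of stretch $1$ has $a_{k+1}=b_k$. By telescoping, $n_x(a_k)\ge(d+1)b_k-a_1$. Hence $n_x(u)\ge(d+1)u-a_1$ for all $u\ge a_1$. By Lemma~\ref{lem:classical}(ii), $\WIN_1(X)\le\max(0,\dimH X-1)$.
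\end{proof}

\section{Per-metric optimality: proof of Theorem~\ref{thm:main}}\label{sec:pmo}

\xhdr{Lower bound.}
Fix an algorithm, the measure $\nu$ from Section~\ref{sec:LB}, and $\gamma'\in(\gamma,\gamma(d^*))$. If $d^*>0$, some $(\nu,x)$ has a $d$-schedule of stretch $\lambda$ with $\gamma(d)>\gamma'$. It covers a $\lambda$-recurrent set of times, and we apply Theorem~\ref{thm:arm}(b).

Suppose instead that $d^*=0$ and $0<h<\dimH X$, so that $\gamma'<\frac12$. Take $x$ from Lemma~\ref{lem:classical}(i). Apply Lemma~\ref{lem:LB} with a large $\alpha_1$, $\alpha_{k+1}=q\alpha_k$ and $L_k=h(1-1/q)\alpha_k$. For $2\alpha_k/q\le\log t\le2\alpha_k$ it gives $\Rp(t)\ge t^{1-(1+2\eta)q/2}$. This is at least $t^{\gamma'}$ for suitable $q$ and $\eta$, and these ranges contain all large $t$.

In both cases, almost surely $\Rp(t)\ge t^{\gamma'}$ for all large $t$ in a deterministic $\lambda$-recurrent set. Along this set the probability of this inequality tends to $1$, so eventually $R(t)\ge\frac12t^{\gamma'}\ge t^\gamma$.

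\xhdr{Upper bound with a known horizon.}
Choose $d^*<d_0<d$ and $\gamma(d)<\gamma'<\gamma$. There is a $\nu$ for which no arm has a $d_0$-schedule of stretch $\lambda$. Let $\xi=(d+1)/(d_0+1)>1$. Then no arm has a $d$-schedule of stretch $\xi\lambda$: replacing each $b_k$ by $\min(\xi b_k,a_{k+1})$ would turn it into a $d_0$-schedule of stretch $\lambda$. Let $(\A_I)$ be the algorithm from Theorem~\ref{thm:arm}(a). On every instance,
\begin{equation}\label{eq:gaps}
\{t:R(t)\ge t^{\gamma'}\}\text{ is not $\xi\lambda$-recurrent.}
\end{equation}
This proves the second assertion of part (a).

\xhdr{Upper bound with an unknown horizon.}
Call $I$ \emph{good} for an instance if $\A_I$ has expected regret below $2^{\gamma'I}$ in $2^I$ rounds. We will run each $\A_I$ at most once, from a fresh start and for at most $2^I$ rounds. By Markov's inequality and Borel--Cantelli, almost surely all but finitely many runs with good $I$ have pathwise regret at most $I^22^{\gamma'I}$.

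If $\lambda=\infty$, all large $I$ are good, and it suffices to run $\A_I$ in rounds $(2^{I-1},2^I]$.

If $\lambda<\infty$, we guess the good windows at random. Let $I_j=\lceil\xi^{j/2}\rceil$. \emph{Attempt $j$} occupies the rounds in $(2^{I_j/2},\,2^{\lceil\lambda I_j\rceil}]$. It runs $\A_{I_j}$ until round $2^{I_j}$, and then runs $\A_I$ in rounds $(2^{I-1},2^I]$ for $I_j<I\le\lceil\lambda I_j\rceil$. There is a constant $J$ such that attempts whose indices differ by more than $J$ do not overlap. Toss a fair coin for each $j$. Carry out attempt $j>J$ if its coin shows heads and the $J$ preceding coins show tails. Play arbitrarily in all remaining rounds.

Fix an instance. By~\eqref{eq:gaps}, there are arbitrarily large $v$ such that all integers in $[v,\xi\lambda v]$ are good. For large $v$, this interval contains $[I_j,\lceil\lambda I_j\rceil]$ for some $j$. So infinitely many attempts use only good values of $I$. Infinitely many of these depend on disjoint sets of coins, so almost surely infinitely many are carried out. For each sufficiently late one, and all $t\in[2^{I_j},2^{\lambda I_j}]$,
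\[ \Rp(t)\le t^{1/2}+\sum_{I\le\lceil\log t\rceil}I^22^{\gamma'I}<t^\gamma. \]
This completes the proof of Theorem~\ref{thm:main}.

\section{Expected regret with an unknown horizon: proof of Theorem~\ref{thm:exp}}\label{sec:exp}

\subsection{Part (a) and the upper bound in part (b)}

The inequality $\WIN_\lambda(X)\le d_\lambda(X)$ follows from Theorem~\ref{thm:main}(b). For the upper bounds, let $\beta=1-\gamma(d)$. By Theorem~\ref{thm:alg}, we have $d_\lambda(X)\le d$ whenever there is a $\nu$ for which no arm has a $(d,\beta)$-schedule of stretch $\lambda$. We use this four times.

\begin{itemize}
\item For $d>1$, every $(d,\beta)$-schedule is a $(d-1)$-schedule. So $d_\lambda(X)\le\WIN_\lambda(X)+1$.
\item An infinite $(d,\beta)$-schedule forces $\limsup_un_x(u)/u\ge d$. So $d_\infty(X)\le\MMC(X)=\WIN_\infty(X)$.
\item For $2\le\lambda<\infty$, the function $z(1-z/\lambda)$ increases on $[0,1]$. Lemmas~\ref{lem:classical}(iii) and~\ref{lem:linear} therefore give $d_\lambda(X)\le(1-1/\lambda)\,\MMC(X)$. By Theorem~\ref{thm:dim}(b), this equals $\WIN_\lambda(X)$ when $\dimH X=\MMC(X)$.
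\item On $[0,1]$ take Lebesgue measure and $\gamma(d)=0.517$, so that $d>0.07$. By Lemma~\ref{lem:linear}, a schedule of stretch $1$ would give $d\le(1-z)(z-\beta)\le0.517^2/4<0.07$. So there is none, and Theorem~\ref{thm:alg} applies with $\gamma'=0.52$.
\end{itemize}

\subsection{The lower bound in part (b)}

Since $\WIN_1([0,1])=0$, it remains to force $R(t)\ge t^{0.501}$ for all large $t$. We do not optimize the constant. We hide a bump and look at what the algorithm does after it has had time to find it. If it keeps exploring, it pays for the exploration. If it stops, we hide a taller bump elsewhere.

We use a simple averaging observation. Fix a payoff function, $K$ disjoint intervals called \emph{cells}, and $n$ bounded stopping times. For each stopping time, the \emph{share} of a cell is its fraction of the expected number of plays in all the cells up to that time (with $0/0=0$). All shares sum to at most $n$. So some cell has all its shares at most $n/K$; call such a cell \emph{neglected}. A \emph{bump of height $h$} in a cell $C$ is the function $\min(h,\dist(\cdot,\mathbb{R}\setminus C))$.

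\xhdr{Construction.}
The instance is built in stages. A stage starts with a parameter $H$ and a $1$-Lipschitz function $\mu$ that is maximal on an interval $J$ of length at least $H^{-0.8}$. The first stage has $\mu\equiv\frac13$, $J=[0,1]$ and a sufficiently large $H$. Let $t_1$ be the least power of two that is at least $H^{2.099}$, and let $t_2=\lceil H^{2.19}\rceil$ and $V=\lceil H^{2.139}\rceil$.

Split $J$ into $\lceil H^{0.1}\rceil$ equal cells. Choose a cell $C_1$ that is neglected under $\mu$ for the times $1,2,4,\ldots,t_1$. Add a bump of height $1/H$ in $C_1$, and call the result $\mu'$. Let $G$ be the event that at least $V$ of the first $t_2$ plays lie outside $C_1$.

\begin{description}
\item[Case 1:] $\Pr_{\mu'}[G]\ge\frac12$. Add nothing more, and put $H'=H^{1.13}$.
\item[Case 2:] $\Pr_{\mu'}[G]<\frac12$. Split the longer component of $J\setminus C_1$ into $\lceil H^{0.14}\rceil$ equal cells. Let $\sigma\ge t_1$ be the earlier of $t_2$ and the time of the $V$-th play outside $C_1$. Choose a cell $C_2$ that is neglected under $\mu'$ for the times $1,2,4,\ldots,t_1$ and $\sigma$. Add a bump of height $2/H$ in $C_2$, and put $H'=H^{1.18}$.
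\end{description}

The next stage has parameter $H'$, and its interval is the top of the last bump. This top has length $\Omega(H^{-0.9})$ in Case 1 and $\Omega(H^{-0.94})$ in Case 2. In both cases this is at least $(H')^{-0.8}$. The functions converge to a $1$-Lipschitz function $\mu_\infty$ with $0\le\mu_\infty-\mu\le3/H$ at every stage. This is our instance.

\xhdr{Analysis.}
Fix a stage; $o(1)$ refers to $H\to\infty$. Under $\mu$, the cell $C_1$ receives $O(H^{1.999}\log H)$ plays in expectation by time $t_1$. By Fact~\ref{fact:KL}, the histories up to $t_1$ under $\mu$ and $\mu'$ are $o(1)$-close in total variation. In Case 1 the same holds for $\mu$ and $\mu_\infty$, since they differ only on $C_1$. In Case 2, the cell $C_2$ receives $O(H^{1.999}\log H)$ plays in expectation by time $\sigma$ under $\mu'$. So the histories up to $\sigma$ under $\mu'$ and $\mu_\infty$ are $o(1)$-close. In both cases,
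\begin{equation}\label{eq:close}
\text{the histories up to $t_1$ under $\mu$ and $\mu_\infty$ are $o(1)$-close.}
\end{equation}
Moreover, under $\mu_\infty$ the last chosen cell receives an expected fraction $o(1)$ of the plays at each of the times $1,2,4,\ldots,t_1$. Arms outside this cell have $\Delta\ge1/H$. Hence $R(t)\ge\min(t,t_1)/(4H)$ for all $t\ge1$. Since $2.005\cdot0.499>1$ and $2.19\cdot0.501<1.099$, this gives $R(t)\ge t^{0.501}$ for $H^{2.005}\le t\le t_2$.

Now consider $t_2\le t\le(H')^{2.005}$. In Case 1, the next stage starts from $\mu'$, and its own $t_1$ exceeds our $t_2$. Applying~\eqref{eq:close} to that stage gives $\Pr_{\mu_\infty}[G]\ge\frac14$. So
\[ R(t)\ge V/(4H)\ge H^{1.139}/4\ge H^{1.136}\ge t^{0.501}. \]
In Case 2, the event $G$ is determined by the history up to $\sigma$, so it fails with probability at least $\frac14$ under $\mu_\infty$. When it fails, at least $t_2/2$ plays lie in $C_1$, where $\Delta\ge1/H$. So
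\[ R(t)\ge H^{1.19}/8\ge H^{1.186}\ge t^{0.501}. \]
The ranges $[H^{2.005},(H')^{2.005}]$ of successive stages contain all large times, which completes the proof.

\section{Conclusions}

We have characterized, for every compact metric space, when and where a fixed instance can force large regret. The max-min-covering dimension is one endpoint of the resulting family of dimensions.

Two questions remain open. The first is the exact value of $d_\lambda(X)$, which governs expected regret with an unknown horizon. We determine it only within an additive $1$ in general, and for $[0,1]$ with $\lambda=1$ we only place the exponent between $0.501$ and $0.52$. The second concerns spaces of Hausdorff dimension zero and finite $\lambda$, where exponents below $1/2$ may occur and are not addressed by our results.

\begin{small}
\begin{thebibliography}{99}
\setlength{\itemsep}{1pt}

\bibitem[Agarwal et~al.(2017)]{ALNS17}
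A.~Agarwal, H.~Luo, B.~Neyshabur, and R.~E. Schapire. Corralling a band of bandit algorithms. In \emph{COLT}, 2017.

\bibitem[Agrawal(1995)]{Agrawal95}
R.~Agrawal. The continuum-armed bandit problem. \emph{SIAM J. Control Optim.}, 33(6), 1995.

\bibitem[Antos and Lugosi(1998)]{AL98}
A.~Antos and G.~Lugosi. Strong minimax lower bounds for learning. \emph{Machine Learning}, 30, 1998.

\bibitem[Auer et~al.(2002)]{ACFS02}
P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.}, 32(1), 2002.

\bibitem[Berry et~al.(1997)]{Berry97}
D.~Berry, R.~Chen, A.~Zame, D.~Heath, and L.~Shepp. Bandit problems with infinitely many arms. \emph{Ann. Statist.}, 25, 1997.

\bibitem[Bousquet et~al.(2023)]{BHMST23}
O.~Bousquet, S.~Hanneke, S.~Moran, J.~Shafer, and I.~Tolstikhin. Fine-grained distribution-dependent learning curves. In \emph{COLT}, 2023.

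\bibitem[Bubeck et~al.(2011a)]{BMSS11}
S.~Bubeck, R.~Munos, G.~Stoltz, and C.~Szepesv\'ari. $\mathcal{X}$-armed bandits. \emph{JMLR}, 12, 2011a.

\bibitem[Bubeck et~al.(2011b)]{BSY11}
S.~Bubeck, G.~Stoltz, and J.~Y. Yu. Lipschitz bandits without the Lipschitz constant. In \emph{ALT}, 2011b.

\bibitem[Bugeaud and Liao(2016)]{BL16}
Y.~Bugeaud and L.~Liao. Uniform Diophantine approximation related to $b$-ary and $\beta$-expansions. \emph{Ergodic Theory Dynam. Systems}, 36, 2016.

\bibitem[Calinescu et~al.(2005)]{CKR05}
G.~Calinescu, H.~Karloff, and Y.~Rabani. Approximation algorithms for the 0-extension problem. \emph{SIAM J. Comput.}, 34(2), 2005.

\bibitem[Cutkosky et~al.(2020)]{CDP20}
A.~Cutkosky, A.~Das, and M.~Purohit. Upper confidence bounds for combining stochastic bandits. arXiv preprint, 2020.

\bibitem[Cutler(1995)]{Cutler95}
C.~D. Cutler. Strong and weak duality principles for fractal dimension in Euclidean space. \emph{Math. Proc. Cambridge Philos. Soc.}, 118, 1995.

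\bibitem[Feng et~al.(2022)]{FHW22}
Y.~Feng, Z.~Huang, and T.~Wang. Lipschitz bandits with batched feedback. In \emph{NeurIPS}, 2022.

\bibitem[Hadiji(2019)]{Hadiji19}
H.~Hadiji. Polynomial cost of adaptation for $\mathcal{X}$-armed bandits. In \emph{NeurIPS}, 2019.

\bibitem[Kleinberg(2004)]{Kleinberg04}
R.~Kleinberg. Nearly tight bounds for the continuum-armed bandit problem. In \emph{NIPS}, 2004.

\bibitem[Kleinberg et~al.(2019)Kleinberg, Slivkins, and Upfal]{KSU}
R.~Kleinberg, A.~Slivkins, and E.~Upfal. Bandits and experts in metric spaces. \emph{J. ACM}, 66(4), 2019. arXiv:1312.1277.

\bibitem[Lattimore and Szepesv\'ari(2020)]{LS20}
T.~Lattimore and C.~Szepesv\'ari. \emph{Bandit Algorithms}. Cambridge University Press, 2020.

\bibitem[Lutz and Lutz(2018)]{LL18}
J.~H. Lutz and N.~Lutz. Algorithmic information, plane Kakeya sets, and conditional dimension. \emph{ACM Trans. Comput. Theory}, 10(2), 2018.

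\bibitem[Mendel and Naor(2007)]{MN07}
M.~Mendel and A.~Naor. Ramsey partitions and proximity data structures. \emph{J. Eur. Math. Soc.}, 9(2), 2007.

\bibitem[Potfer and Perchet(2026)]{PP26}
M.~Potfer and V.~Perchet. Instance-dependent stochastic Lipschitz bandit. arXiv:2605.29748, 2026.

\bibitem[Shekhar and Javidi(2022)]{SJ22}
S.~Shekhar and T.~Javidi. Instance dependent regret analysis of kernelized bandits. In \emph{ICML}, 2022.

\bibitem[Tricot(1982)]{Tricot82}
C.~Tricot. Two definitions of fractional dimension. \emph{Math. Proc. Cambridge Philos. Soc.}, 91, 1982.

\bibitem[Wang et~al.(2008)]{WAM08}
Y.~Wang, J.-Y. Audibert, and R.~Munos. Algorithms for infinitely many-armed bandits. In \emph{NIPS}, 2008.

\end{thebibliography}
\end{small}

\end{document}
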